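\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newcommand{\NRD}{\operatorname{NRD}}
\newcommand{\LIN}{\operatorname{LIN}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\En}{\mathsf{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{The Non-redundancy Exponent of Punctured Linear Equations\\ via Locally Decodable Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The non-redundancy of a relation is the largest number of constraints on $n$ variables such that none is implied by the others. A linear equation has linear non-redundancy, but this can change when one solution is deleted. For $x+y+z=0$ over $\F_3$ with $(0,0,0)$ deleted, Brakensiek and Guruswami [STOC 2025] proved bounds of $\Omega(n^{1.5})$ and $\widetilde O(n^{1.6})$ and asked for the gap to be closed.

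We show that the exponent is $3/2$. More generally, the punctured equation in $r\ge3$ variables has non-redundancy $n^{r/2+o(1)}$ over every abelian group of prime-power order at least $3$, and no relation contained in such an equation has a larger exponent.

The proofs develop a recent idea of Brakensiek, Conlon, Guruswami, He, Nie, Sankar and Yu, who viewed a non-redundant instance as a 2-query locally decodable code. We apply the bound for such codes to long sums of variables, which form much better codes than the instance itself.
\end{abstract}

\section{Introduction}

How many constraints can a constraint satisfaction problem (CSP) have before one of them follows from the rest? For a relation $R\subseteq D^r$, the answer on $n$ variables is the \emph{non-redundancy} $\NRD(R,n)$, introduced by Bessiere, Carbonnel and Katsirelos~\cite{BCK20}. This parameter governs several other questions about CSPs. For instance, it determines the optimal size of CSP sparsifiers up to polylogarithmic factors~\cite{BG25}.

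The basic example is a linear equation over a finite abelian group $G$,
\[
  r\LIN_G=\{(a_1,\dots,a_r)\in G^r : a_1+\dots+a_r=0\}.
\]
Each equation that is not implied by the earlier ones shrinks the group of solutions by a factor of at least two, so $\NRD(r\LIN_G,n)=O(n)$. At the other extreme, the Boolean OR of $r$ variables has non-redundancy $\Theta(n^r)$. The exponent is an integer for all binary relations~\cite{BCK20} and all ternary Boolean relations~\cite{CJP20,KPS25}. Beyond these cases, fractional exponents and hard extremal problems appear~\cite{BGJLW25}.

The first fractional example came from deleting one tuple from a linear equation. Brakensiek and Guruswami~\cite{BG25} studied the \emph{punctured} equation
\[
  r\LIN^*_G=r\LIN_G\setminus\{(0,\dots,0)\}
\]
for $r=3$. They proved a lower bound of $\Omega(n^{3/2})$ whenever $|G|\ge3$, and an upper bound of $\widetilde O(n^{2-2/(2p-1)})$ for $G=\F_p$ with $p$ prime. In particular,
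\[
  \NRD(3\LIN^*_{\F_3},n)\in[\Omega(n^{1.5}),\widetilde O(n^{1.6})],
\]
and they posed closing this gap as an open question. The upper exponent tends to $2$ as $p$ grows, so it was also unclear whether the answer depends on the group. Brakensiek, Conlon, Guruswami, He, Nie, Sankar and Yu~\cite{BCG26} recently introduced a technique based on locally decodable codes (LDCs). They used it for the BCK predicate and its Boolean variants, and left the bounds above unchanged.

\subsection{Our Contributions}

Our first result determines the exponent in the question of Brakensiek and Guruswami.

\begin{theorem}\label{thm:three}
Let $G$ be an abelian group of prime-power order at least $3$. There is $c>0$, depending only on $G$, such that
\[
  \Omega(n^{3/2})\le\NRD(3\LIN^*_G,n)\le n^{3/2}\exp\bigl(O((\log n)^{1-c})\bigr).
\]
\end{theorem}

Our second result covers every arity. Here the elementary upper bound is $O(n^{r-1})$.

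\begin{theorem}\label{thm:all}
For every $r\ge3$ and every abelian group $G$ of prime-power order at least $3$,
\[
  \NRD(r\LIN^*_G,n)=n^{r/2+o(1)}.
\]
\end{theorem}

The upper bounds do not depend on which solutions are deleted. Say that $R\subseteq D^r$ \emph{lies in an equation over $G$} if there are injective maps $\eta_1,\dots,\eta_r:D\to G$ with $\sum_i\eta_i(a_i)=0$ for all $a\in R$.

\begin{theorem}\label{thm:general}
Let $r\ge 3$, and suppose that $R\subseteq D^r$ lies in an equation over an abelian group of prime-power order. Then $\NRD(R,n)\le n^{r/2+o(1)}$. For $r=3$, the upper bound of Theorem~\ref{thm:three} holds for $R$.
\end{theorem}

By the main theorem of~\cite{BG25}, it follows that optimal sparsifiers for the complement of $r\LIN^*_G$ have size $n^{r/2+o(1)}$ for each fixed accuracy. We do not remove the factor $n^{o(1)}$, and we do not treat groups whose order has two distinct prime factors.

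\subsection{Our Techniques}

We first recall where the exponent $8/5$ comes from. Take a non-redundant instance of $3\LIN^*_{\F_3}$ with $m$ clauses. Each clause has a witness assignment that violates only that clause. Listing the values of a variable under all the witnesses turns the variable into a vector. After $O(n)$ clauses are discarded, each clause is a triple of vectors $(x,y,z)$ with sum zero. Let $d$ be the dimension of their span. Two facts constrain $d$.
\begin{itemize}
\item[(1)] The indicator vector of the clause $(x,y,z)$ is the Hadamard product $(1-x^2)(1-y^2)$. Hence $m=O(d^4)$~\cite{BG25}.
\item[(2)] Once vertices of low degree are removed, the triples are the decoding rules of a 2-query LDC with error parameter about $m/n^2$. Hence $d=\widetilde O(n^2/m)$. This reading of the argument of~\cite{BG25} is the key idea of~\cite{BCG26}.
\end{itemize}
Together these give $m=\widetilde O(n^{8/5})$. For the BCK predicate, the authors of~\cite{BCG26} gain by lowering the degree in~(1). We gain in~(2). From~(1) we keep only the fact that \emph{every} subspace of dimension $d$ contains $d^{O(1)}$ clauses. This is why the group does not affect the exponent.

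\paragraph{Codes from long sums.} The bound in (2) is weak because the error parameter is polynomially small. To find better codes, take two $t$-tuples of our vectors, uniformly at random subject to having equal sums. Reveal all but a block of entries of the first tuple, and ask how uncertain one hidden entry $X$ remains.

Suppose that doubling the block hardly increases this uncertainty. Then adding $X$ hardly changes the distribution of the sum of half the block. The possible values of $X$ are therefore the message directions of an LDC with a large error parameter, and they span a space of small dimension. By (1), there can be few such values adjacent to a fixed variable. So, given a neighbour of $X$, the uncertainty decays geometrically as the block shrinks.

On the other hand, we can attach a clause to each hidden entry and glue two copies of the result. This produces longer pairs of tuples with equal sums. For a suitable $t$, there is little room for such pairs, so the gluing must be many-to-one. This forces an uncertainty of about $\log(m^2/n^3)$, and comparing the two estimates proves Theorem~\ref{thm:three}.

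\paragraph{Higher arities.} For $r\ge4$, we need one subgroup that works for many variables at once. We first replace the hidden block by exactly independent summands. We then arrange these in a grid, which lets us apply the LDC bound to a single distribution. The outcome is a subgroup of rank $n^{o(1)}$ that accounts for the additive energy of a set. Repeatedly passing to quotients removes all excess energy, while (1) guarantees that few clauses are identified. H\"older's inequality then gives the exponent $r/2$.

\paragraph{Sources of ideas.} The passage to vectors, the polynomial bound and the lower bound for $r=3$ are from~\cite{BG25}. We extend the polynomial bound to $p$-groups by a standard group-algebra argument going back to Olson~\cite{Ols69}. The LDC bound is due to~\cite{GKST06,DS05}. Our version is a routine variant of Chang's lemma~\cite{Cha02}; see also~\cite{SS16}. Gluing is the copy lemma of Zhang and Yeung~\cite{ZY98}. We also use decorrelation by conditioning~\cite{RT12} and Wyner's soft-covering argument~\cite{Wyn75}.

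Finding structure at a scale where higher energies stop growing is in the spirit of Bateman and Katz~\cite{BK12}. Lemma~\ref{lem:cosets} is a tool of the same kind as the polynomial Freiman--Ruzsa theorem~\cite{GGMT25} and A.~Cohen's extension of it to sets in $\F_2^d$ with $|A+A|\le|A|^{2-\eta}$. Those results give subgroups of much smaller rank from stronger hypotheses, and we use neither.

\section{Preliminaries}

\subsection{Notation, CSPs, and Non-redundancy}

All groups are finite and abelian. The \emph{rank} of a group is the least size of a generating set. For a tuple $P$ of group elements, $\Sigma P$ is the sum of its entries. Logarithms are natural except in Section~\ref{sec:all}.

\begin{definition}
An \emph{instance} of a relation $R\subseteq D^r$ on $n$ variables is a set $E\subseteq[n]^r$ of \emph{clauses}. It is \emph{non-redundant} if every $e\in E$ has a \emph{witness} $f_e:[n]\to D$ with $f_e(e)\notin R$ and $f_e(e')\in R$ for all $e'\in E\setminus\{e\}$. The largest size of such an instance is $\NRD(R,n)$.
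\end{definition}

\begin{definition}
Let $\Gamma$ be a group and let $K,s\ge1$. A family $\cF\subseteq\Gamma^r$ is \emph{$(K,s)$-evasive} if $|\cF\cap W^r|\le Kd^s$ for every $d\ge1$ and every subgroup $W$ of rank at most $d$. We allow $r=1$. The family is \emph{zero-sum} if $\Sigma x=0$ for all $x\in\cF$.
\end{definition}

The next proposition is the only place where our upper bounds use the CSP.

\begin{proposition}\label{prop:reduce}
Let $R\subseteq D^r$ lie in an equation over a $p$-group $G$. There are $K$ and $s$, depending only on $G$ and $r$, with the following property. For each $n$ there are a group $\Gamma$, a set $V\subseteq\Gamma$ with $|V|\le rn$, and a zero-sum $(K,s)$-evasive family $\cF\subseteq V^r$ such that
\[
  \NRD(R,n)\le|G|^{r-1}|\cF|+rn\log_2|G|.
\]
\end{proposition}

\begin{proof}
Take a largest non-redundant instance $E$. Regard the clause $(u_1,\dots,u_r)$ as the tuple $((u_1,1),\dots,(u_r,r))$, and define $F_e:[n]\times[r]\to G$ by $F_e(u,i)=\eta_i(f_e(u))$. Let $R'\subseteq r\LIN_G$ be the image of $R$ under $(\eta_1,\dots,\eta_r)$. Since the $\eta_i$ are injective, $F_e(e')\in R'$ if and only if $e'\ne e$.

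If $\Sigma F_e(e)\ne0$, then the linear equation of $e$ is not implied by the equations of the other clauses. Imposing these equations one at a time gives a strictly decreasing chain of subgroups of $G^{rn}$. So there are at most $rn\log_2|G|$ such clauses. Among the remaining clauses, a fraction of at least $|G|^{1-r}$ share one value $F_e(e)=\tau\notin R'$. Call this set of clauses $E_0$.

Put $\Gamma=G^{E_0}$, and give each $w\in[n]\times[r]$ the vector $(F_e(w))_{e\in E_0}$. Let $V$ be the set of these vectors. Each $e'\in E_0$ becomes a tuple $v(e')\in V^r$ with sum zero, whose $e$-th coordinate equals $\tau$ exactly when $e=e'$. In particular these tuples are distinct. Let $\cF$ be the set of them.

It remains to prove evasiveness. Put $s=|G|^r$. If $G^r$ is a product of cyclic groups with generators $h_j$ of orders $q_j$, then $(h_j-1)^{q_j}=0$ in the group algebra $\F_p[G^r]$. Since $\sum_j(q_j-1)<s$, the $s$-th power of the augmentation ideal of $\F_p[G^r]$ vanishes.

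Let $W\le\Gamma$ have rank at most $d$, and let $I$ be the augmentation ideal of $\F_p[W^r]$. Taking the $e$-th coordinate is a homomorphism $W^r\to G^r$, which extends to the group algebras and kills $I^s$. Let $\varphi_e$ be this map followed by extraction of the coefficient of $\tau$. Then $\varphi_e$ is a linear functional on $\F_p[W^r]/I^s$. For clauses with $v(e),v(e')\in W^r$, we have $\varphi_e(v(e'))=1$ if $e=e'$ and $\varphi_e(v(e'))=0$ otherwise. Hence $|\cF\cap W^r|\le\dim\F_p[W^r]/I^s$.

The group $W^r$ has at most $rd$ generators $g_j$, and this quotient is spanned by the monomials of degree less than $s$ in the elements $g_j-1$. Its dimension is therefore at most $(rd+1)^s\le(2r)^sd^s$.
\end{proof}

The lower bounds come from a direct construction. The case $r=3$ of the statement is due to~\cite{BG25}.

\begin{proposition}\label{prop:lower}
If $r\ge3$ and $|G|\ge3$, then $\NRD(r\LIN^*_G,n)=\Omega(n^{r/2})$.
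\end{proposition}

\begin{proof}
Let $t=\lfloor\sqrt{n/r}\rfloor$, and take variables $x_{i,a,a'}$ for $i\in[r]$ and $a,a'\in[t]$. For each $(a_1,\dots,a_r)\in[t]^r$, include the clause $(x_{i,a_i,a_{i+1}})_{i\in[r]}$, with indices modulo $r$. Given maps $g_i:[t]\to G$, assign $g_i(a)-g_{i+1}(a')$ to $x_{i,a,a'}$. Every clause then sums to zero. It is violated exactly when $g_1(a_1)=\dots=g_r(a_r)$.

Fix distinct nonzero $\alpha,\beta\in G$. To violate only the clause $(a_1^*,\dots,a_r^*)$, put $g_i(a_i^*)=0$ for all $i$. At all other points, put $g_1=\alpha$ and $g_i=\beta$ for $i\ge2$. The values $g_i(a_i)$ can agree only if they are all zero. So the $t^r$ clauses form a non-redundant instance.
\end{proof}

\subsection{Entropy and Energy}

We use Shannon entropy $H$, mutual information $I$, and their standard properties. Gluing will always mean the following operation. Given random variables $A$ and $Y$, let $A'$ be a conditionally independent copy of $A$ given $Y$. Since $H(A,A',Y)=2H(A,Y)-H(Y)$, we have
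\begin{equation}\label{eq:glue}
  H(A,A')\ge2H(A,Y)-H(Y)-H(Y\mid A).
\end{equation}

For a nonempty set $V\subseteq\Gamma$, its \emph{energies} are
\[
  \En_t(V)=\#\{(P,Q)\in V^t\times V^t:\Sigma P=\Sigma Q\},\qquad
  \lambda_V(t)=\tfrac1t\log\En_t(V).
\]
We use counting measure on $\Gamma$ and the uniform probability measure on its dual. Then $\En_t(V)=\|\widehat{1_V}\|_{2t}^{2t}$. Hence $\lambda_V(t)$ is nondecreasing in $t$, and it lies in $[0,2\log|V|]$.

\subsection{Locally Decodable Codes}

In the form used in~\cite{BCG26}, a 2-query linear LDC is a list $B$ of vectors together with $k$ independent directions. For each direction, a $\delta$ fraction of $B$ is matched into pairs that differ by a nonzero multiple of that direction. The LDC bound states that $k\le\delta^{-1}\log_2|B|$.

We need a version for distributions on arbitrary groups. For $\Gamma$-valued random variables $U,U'$ with laws $u,u'$, put
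\[
  \rho(x)=\sum_{w\in\Gamma}\sqrt{u(w)\,u'(w+x)}\in[0,1].
\]
If both laws are uniform on a set $B$, then $\rho(x)$ is the fraction of $B$ that $x$ moves into $B$. Thus $\rho$ plays the role of $\delta$, and $H(U)$ that of $\log|B|$.

A set $\Lambda\subseteq\Gamma$ is \emph{dissociated} if its subset sums are distinct. Rudin's inequality (\cite{Rud60}; see \cite[Lemma 4.33]{TV06}) states that such a set satisfies $\|\widehat{1_\Lambda}\|_q=O(\sqrt{q|\Lambda|})$ for all $q\ge2$, with an absolute implied constant.

\begin{lemma}\label{lem:LDC}
For $0<\theta\le1$, the set $\{x:\rho(x)\ge\theta\}$ lies in a subgroup of rank $O(\theta^{-4}(1+H(U)))$.
\end{lemma}

\begin{proof}
A maximal dissociated subset $\Lambda$ of this set generates a subgroup containing the set. So it suffices to bound $|\Lambda|$.

Put $M=4(1+H(U))/\theta^2$ and $B=\{w:u(w)\ge e^{-M}\}$. Then $|B|\le e^M$, and Markov's inequality gives $\Pr[U\notin B]\le\theta^2/4$. Let $g=1_B\sqrt u$. By Cauchy--Schwarz, $\sum_wg(w)\sqrt{u'(w+x)}\ge\theta/2$ for each $x\in\Lambda$. Summing over $\Lambda$ and applying Cauchy--Schwarz, Parseval and H\"older gives
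\[
  \theta|\Lambda|/2\le\|1_\Lambda*g\|_2\le\|\widehat{1_\Lambda}\|_{2M}\,\|\widehat g\|_{2M/(M-1)}.
\]
Since $\|\widehat g\|_2\le1$ and $\|\widehat g\|_\infty\le e^{M/2}$, the last factor is at most $e^{1/2}$. Rudin's inequality now gives $|\Lambda|=O(M/\theta^2)$.
\end{proof}

For evasive sets, the lemma becomes an entropy inequality.

\begin{lemma}\label{lem:entropy}
Let $X,U,T$ be jointly distributed, with $X$ and $U$ valued in $\Gamma$. Suppose that, given any value of $T$, the variable $X$ lies in a $(K,s)$-evasive subset of $\Gamma$. Then
\[
  H(X\mid T)\le(2s+1)\bigl(I(X;U\mid T)+I(X;X+U\mid T)\bigr)+s\log(1+H(U\mid T))+O_{K,s}(1).
\]
\end{lemma}

\begin{proof}
By concavity of the logarithm, we may assume that $T$ is constant. Define $\rho$ using $U$ and $U'=X+U$, and put $I_0=I(X;U)+I(X;U')$. Let $u_x$ be the law of $U$ given $X=x$. Jensen's inequality gives
\[
  -\log\rho(x)\le\frac12\sum_wu_x(w)\left(\log\frac{u_x(w)}{u(w)}+\log\frac{u_x(w)}{u'(w+x)}\right).
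\]
Averaging over $X$ shows that $\E[-\log\rho(X)]\le I_0/2$.

Let $\kappa=\lceil-\log\rho(X)\rceil$. This is a nonnegative integer with $\E\kappa\le I_0/2+1$. Comparing its law with a geometric distribution gives $H(\kappa)\le\E\kappa+1$. By Lemma~\ref{lem:LDC} and evasiveness, $X$ takes at most $K\cdot O(e^{4\kappa}(1+H(U)))^s$ values for each value of $\kappa$. Therefore
\[
  H(X)\le H(\kappa)+H(X\mid\kappa)\le(4s+1)\E\kappa+s\log(1+H(U))+O_{K,s}(1).\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:three}}

By Propositions~\ref{prop:reduce} and~\ref{prop:lower}, Theorem~\ref{thm:three} and the case $r=3$ of Theorem~\ref{thm:general} reduce to the following extremal statement.

\begin{lemma}\label{lem:three}
Let $V\subseteq\Gamma$ have size at most $n$, and let $\cF\subseteq V^3$ be zero-sum and $(K,s)$-evasive. Then
\[
  |\cF|\le n^{3/2}\exp\bigl(O_{K,s}((\log n)^{1-c})\bigr),\qquad\text{where }c=\frac1{12s+6}.
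\]
\end{lemma}

\begin{proof}
Assume that $\cF$ is nonempty and $n$ is large, and put $L=\log n$. Implied constants depend on $K$ and $s$.

\paragraph{Trimming.} Close $\cF$ under permutations of the coordinates, which multiplies $K$ by at most $6$. Put $d=|\cF|/(4n)$. While some $x\in V$ is the first entry of fewer than $d$ triples, delete $x$ and all triples containing it. At most $3dn<|\cF|$ triples are deleted. So we may assume that $V$ is nonempty and that each $x\in V$ is the first entry of at least $d$ triples. Our goal is to show that $\log(d^2/n)=O(L^{1-c})$.

For $z\in V$, let $N(z)=\{x:(x,-x-z,z)\in\cF\}$. If $x\in N(z)$ lies in a subgroup $W$, then its triple lies in the cube of $W+\langle z\rangle$. Hence every $N(z)$ is $(6\cdot2^sK,s)$-evasive.

\paragraph{Choosing a scale.} Write $\lambda=\lambda_V$. Choose an integer $k$ with $L^{1/3}/2\le2^k\le L^{1/3}$, and put $J=\lceil L^{2/3}\rceil$. Since $\lambda$ takes values in $[0,2L]$, some $t\in\{2^{k+j}:0\le j<J\}$ satisfies
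\begin{equation}\label{eq:scale}
  \lambda(2t)-\lambda(t)\le2L^{1/3}.
\end{equation}
Put $b=t/2^k$, and note that $\log t=O(L^{2/3})$.

Choose $(P,Q)\in V^t\times V^t$ uniformly subject to $\Sigma P=\Sigma Q$, and write $P=(X_1,\dots,X_t)$. Independently for each $i$, choose $(Y_i,Z_i)$ uniformly subject to $(X_i,Y_i,Z_i)\in\cF$. These $t$ triples are exchangeable. For $1\le j\le t$, define
\[
  h(j)=H(X_1\mid Z_1,\Sigma P,X_{j+1},\dots,X_t).
\]
This function is nondecreasing and at most $L$. We will bound $h(b)$ from both sides.

\paragraph{Gluing along clauses.} Let $X_*,Y_*,Z_*$ consist of the first $b$ of the $X_i,Y_i,Z_i$ respectively, and let $P_0=(X_{b+1},\dots,X_t)$. We apply \eqref{eq:glue} to $A=(P_0,Q,Z_*)$ and $Y_*$. As $X_*=-Y_*-Z_*$, we have
\[
  H(A,Y_*)\ge t\lambda(t)+b\log d,\qquad H(Y_*)\le bL,\qquad H(Y_*\mid A)=H(X_*\mid A)\le b\,h(b).
\]
The last inequality uses subadditivity, exchangeability, and the fact that $A$ determines $\Sigma P$.

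Now $\Sigma Y_*=\Sigma P_0-\Sigma Q-\Sigma Z_*$, and the same identity holds for the copy $A'=(P_0',Q',Z_*')$. So $(P_0,Z_*',Q')$ and $(P_0',Z_*,Q)$ are $2t$-tuples from $V$ with equal sums. It follows that $H(A,A')\le2t\lambda(2t)$. Combining these estimates with \eqref{eq:scale} gives
\begin{equation}\label{eq:hlower}
  \log(d^2/n)\le h(b)+\frac{2t}b\bigl(\lambda(2t)-\lambda(t)\bigr)\le h(b)+4L^{2/3}.
\end{equation}

\paragraph{Applying the LDC bound.} Fix $j$ with $1\le j\le t/2$, and put
\[
  T=(Z_1,\Sigma P,X_{2j+1},\dots,X_t),\qquad U=X_2+\dots+X_j.
\]
Then $H(X_1\mid T)=h(2j)$ and $H(U\mid T)\le tL$. The pair $(T,X_1+U)$ is a function of $(Z_1,\Sigma P,X_{j+1},\dots,X_t)$, so $H(X_1\mid T,X_1+U)\ge h(j)$. Revealing $X_2,\dots,X_j$ in addition to $T$ leaves $j+1$ entries hidden. By exchangeability, $H(X_1\mid T,U)\ge h(j+1)\ge h(j)$.

Given $T$, the variable $X_1$ lies in the evasive set $N(Z_1)$. Lemma~\ref{lem:entropy} therefore gives
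\[
  h(2j)\le(4s+2)\bigl(h(2j)-h(j)\bigr)+\beta,
\]
where $\beta=s\log(1+tL)+O(1)=O(L^{2/3})$ is nonnegative and does not depend on $j$.

\paragraph{Combining the bounds.} With $a=1/(4s+2)$, the last inequality reads
\[
  h(j)-\beta\le(1-a)(h(2j)-\beta).
\]
Applying it $k$ times gives $h(b)\le\beta+2^{-ak}L=O(L^{1-a/3})$. Since $a/3=c$, the lemma follows from \eqref{eq:hlower}.
\end{proof}

\section{Proof of Theorems~\ref{thm:all} and~\ref{thm:general}}\label{sec:all}

In this section, logarithms and entropies are taken to base $n$. A variable valued in a set of size at most $n$ thus has entropy at most $1$. Terms written $o(1)$ tend to zero as $n\to\infty$ with the other parameters fixed, uniformly in the group and the sets involved.

\subsection{Energy and Cosets}

The main step is to show that the energy of a set is accounted for by one subgroup of small rank.

\begin{lemma}\label{lem:cosets}
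Fix an integer $k\ge1$ and $\zeta>0$, and let $n$ be sufficiently large. For every nonempty $V\subseteq\Gamma$ with $|V|\le n$, there is a subgroup $W$ of rank at most $n^\zeta$ such that
\[
  \#\{(x,x')\in V^2:x-x'\in W\}\ge n^{-\zeta}\,\En_k(V)^{1/k}.
\]
\end{lemma}

\begin{proof}
Write $\lambda=\lambda_V$, so that $0\le\lambda\le2$. Fix an integer $\ell\ge\max\{2,16/\zeta\}$. Then fix an integer $q\ge2$ so large that $\gamma=q^{-1/4}$ satisfies
\begin{equation}\label{eq:parameters}
  3\gamma\,\ell^{\ell^2}\le\zeta/4.
\end{equation}
In particular $8\gamma\le\zeta/4$.

\paragraph{A nearly independent block.} We find an exchangeable random tuple $B=(X_1,\dots,X_b)\in V^b$, with $b$ bounded in terms of $k$ and $q$, such that
\begin{equation}\label{eq:block}
  I(X_j;X_1,\dots,X_{j-1})\le\gamma^2\ \text{ for all }j\le b,\qquad
  2H(X_1)-\frac{H(\Sigma B)}b\ge\lambda(k)-5\gamma^2.
\end{equation}
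Put $N=(2q)^q$. Some $t\in\{kN2^j:0\le j<2qN\}$ satisfies $\lambda(2t)-\lambda(t)\le1/(qN)$. Choose $(P,Q)\in V^t\times V^t$ uniformly subject to $\Sigma P=\Sigma Q$, and write $P=(X_1,\dots,X_t)$.

By exchangeability, $g(j)=H(X_j\mid X_1,\dots,X_{j-1})$ is nonincreasing, and it takes values in $[0,1]$. Hence some $z\in\{(2q)^it/N:0\le i<q\}$ satisfies $g(z+1)-g(2qz)\le1/q$. Put $b=qz$, so that $b\ge t/N$ and $b+z\le2qz\le t$. Let
\[
  B=(X_1,\dots,X_b),\qquad T=(X_{b+1},\dots,X_{b+z}),\qquad P_0=(X_{b+1},\dots,X_t).
\]

Apply \eqref{eq:glue} to $A=(P_0,Q)$ and $B$. The tuples $(P_0,Q')$ and $(P_0',Q)$ have length $2t-b$ and equal sums, so $H(A,A')\le(2t-b)\lambda(2t)$. Therefore
\[
  H(B)+H(B\mid A)\ge2t\lambda(t)-(2t-b)\lambda(2t)\ge b\,(\lambda(k)-2/q).
\]
Now $H(B\mid T)\ge H(B)-z$, and $(\Sigma B,T)$ is a function of $A$. Thus
\[
  H(B\mid T)+H(B\mid\Sigma B,T)\ge b\,(\lambda(k)-3/q).
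\]
We also have $I(X_b;X_1,\dots,X_{b-1}\mid T)=g(z+1)-g(z+b)\le1/q=\gamma^4$.

By Markov's inequality, the values of $T$ for which this information exceeds $\gamma^2$ have probability at most $\gamma^2$. For every value of $T$, the quantity $H(B)+H(B\mid\Sigma B)$ lies in $[0,2b]$. So we can condition on a value of $T$ for which the information is at most $\gamma^2$ and
\[
  2H(B)-H(\Sigma B)=H(B)+H(B\mid\Sigma B)\ge b\,(\lambda(k)-5\gamma^2).
\]
The conditioned tuple is still exchangeable, and $H(B)\le bH(X_1)$. This gives \eqref{eq:block}. From now on, $B$ denotes the conditioned tuple, $X=X_1$, and $\mu$ is the law of $X$.

\paragraph{Making the summands independent.} Let $S_m$ be a sum of $m$ independent copies of $X$, and put $\sigma(m)=H(S_m)/m\in[0,1]$. Let $M=\lceil n^{2\gamma}\rceil$ and $m_0=Mb$. We claim that
\begin{equation}\label{eq:iid}
  \sigma(m_0)\le H(\Sigma B)/b+2\gamma+o(1).
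\end{equation}

Form an $M\times b$ array whose rows are independent copies of $B$. Reveal its entries column by column. Within each column, pick the next row uniformly from those not yet revealed, and reveal both its index and its entry.

Consider a step in column $j$ at which $m$ rows remain. For a row $i$, let $\mu_i$ be the conditional law of its $j$-th entry given its earlier entries. Given everything revealed so far, the next entry has law $\bar\mu$, the average of the $\mu_i$ over the remaining rows. The set of remaining rows is independent of the array. So $\bar\mu$ is an average of $m$ independent, identically distributed random measures with mean $\mu$.

Write $\mu_i=\mu_i'+\mu_i''$, where $\mu_i'$ is the restriction of $\mu_i$ to $\{x:\mu_i(x)\le n^\gamma\mu(x)\}$. We treat the two parts separately. For $x$ drawn from $\mu_i$, the variable $\log(\mu_i(x)/\mu(x))$ has mean at most $\gamma^2$ by \eqref{eq:block}. Its negative part has mean at most $1/\ln n$, because $\E[\mu(x)/\mu_i(x)]\le1$. By Markov's inequality, the expected mass of $\mu_i''$ is at most $\gamma+o(1)$. For the other part, $\E[\mu_i'(x)^2]\le n^\gamma\mu(x)^2$ for each fixed $x$. So the average of the $\mu_i'(x)$ has standard deviation at most $\mu(x)\sqrt{n^\gamma/m}$. Together these give
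\[
  \E\|\bar\mu-\mu\|_1\le2\gamma+\sqrt{n^\gamma/m}+o(1).
\]
The average of the square root over $1\le m\le M$ is at most $2\sqrt{n^\gamma/M}=o(1)$.

At each step, use fresh randomness and a maximal coupling of $\bar\mu$ with $\mu$ to produce a sample alongside the revealed entry. Each sample has law $\mu$ given the entire past, so the $m_0$ samples are independent. Averaged over the steps, the sample differs from the entry with probability at most $\gamma+o(1)$.

If they differ with probability $\varepsilon$ at some step, then their difference has entropy at most $\log2+2\varepsilon$. The sum of the samples equals the sum of the array plus the sum of these differences. Hence $H(S_{m_0})\le M\,H(\Sigma B)+m_0(2\gamma+o(1))$, which is \eqref{eq:iid}. Combining it with \eqref{eq:block}, for large $n$ we have
\begin{equation}\label{eq:rate}
  2H(X)-\sigma(m_0)\ge\lambda(k)-8\gamma,\qquad m_0\le n^{3\gamma}.
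\end{equation}

\paragraph{Observing one summand several times.} Define $m_{i+1}=m_i^\ell$. By subadditivity, the sequence $\sigma(m_i)$ is nonincreasing. So for some $i<\ell^2$, the number $m=m_i$ satisfies $\sigma(m)-\sigma(m^\ell)\le\ell^{-2}$. By \eqref{eq:parameters}, we have $m\le n^{\zeta/4}$.

Fill the grid $[m]^\ell$ with independent copies of $X$, and let $S$ be their sum. For $a\in[\ell]$, let $\cL_a$ list the sums along all lines in direction $a$. Each $\cL_a$ determines $S$. Moreover $H(\cL_a)=m^\ell\sigma(m)$ and $H(S)=m^\ell\sigma(m^\ell)$. Therefore
\[
  H(\cL_1,\dots,\cL_\ell)\le H(S)+\sum_{a=1}^\ell\bigl(H(\cL_a)-H(S)\bigr)\le m^\ell\bigl(\sigma(m_0)+1/\ell\bigr).
\]
The entropy of the grid given all the line sums is thus at least $m^\ell(H(X)-\sigma(m_0)-1/\ell)$.

This entropy is at most the sum, over all cells, of the entropy of the cell given the $\ell$ line sums through it. These $\ell$ lines meet only in that cell. So let $U_1,\dots,U_\ell$ be copies of $S_{m-1}$, independent of each other and of $X$, and put $Z=(X+U_1,\dots,X+U_\ell)$. We have shown that
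\begin{equation}\label{eq:information}
  I(X;Z)\le\sigma(m_0)+1/\ell.
\end{equation}

\paragraph{Applying the LDC bound.} Define $\rho$ with both laws equal to the law of $U_1$. By Lemma~\ref{lem:LDC}, the set $\{x:\rho(x)\ge n^{-2/\ell}\}$ lies in a subgroup $W$ of rank $O(n^{8/\ell}m\ln n)$. This is at most $n^\zeta$ for large $n$.

Let $\widehat X\in V$ be a maximum-likelihood estimate of $X$ from $Z$. For $x\in V$, let $\nu_x$ be the law of $(x+U_1,\dots,x+U_\ell)$. If the observation $y$ leads to the estimate $x'$, then $\nu_{x'}(y)\ge\nu_x(y)$. Hence
\[
  \Pr[\widehat X=x'\mid X=x]\le\sum_y\sqrt{\nu_x(y)\nu_{x'}(y)}=\rho(x-x')^\ell.
\]
This is less than $n^{-2}$ when $x-x'\notin W$. So the coset $X+W$ can be recovered from $Z$ with error probability at most $1/n$. Fano's inequality and \eqref{eq:information} give
\[
  H(X+W)\le I(X;Z)+o(1)\le\sigma(m_0)+1/\ell+o(1).
\]

\paragraph{Counting pairs.} Let $X'$ be a conditionally independent copy of $X$ given the coset $X+W$. Then $(X,X')\in V^2$ and $X-X'\in W$. By \eqref{eq:rate},
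\[
  H(X,X')=2H(X)-H(X+W)\ge\lambda(k)-8\gamma-1/\ell-o(1)\ge\lambda(k)-\zeta.
\]
The pair therefore takes at least $n^{\lambda(k)-\zeta}=n^{-\zeta}\En_k(V)^{1/k}$ values.
\end{proof}

\subsection{Completing the Proofs}

By Propositions~\ref{prop:reduce} and~\ref{prop:lower}, Theorems~\ref{thm:all} and~\ref{thm:general} follow from the next lemma, applied with $rn$ in place of $n$.

\begin{lemma}\label{lem:all}
Fix $r\ge3$, $K,s\ge1$ and $\eta>0$, and let $n$ be sufficiently large. If $V\subseteq\Gamma$ has size at most $n$ and $\cF\subseteq V^r$ is zero-sum and $(K,s)$-evasive, then $|\cF|\le n^{r/2+\eta}$.
\end{lemma}

\begin{proof}
Suppose that $|\cF|>n^{r/2+\eta}$. Put $\zeta=\eta/(4rs)$, and fix an integer $J>4r^2/\eta$.

\paragraph{Choosing a quotient.} For a subgroup $W$ and a nonempty family $\cF'\subseteq\cF$, let $V_i(W,\cF')\subseteq\Gamma/W$ be the set of cosets containing the $i$-th entry of some tuple of $\cF'$. Define
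\[
  \Phi(W,\cF')=2\log|\cF'|-\sum_{i=1}^r\log|V_i(W,\cF')|.
\]
Let $\Phi_j$ be the maximum of $\Phi$ over all $\cF'$ and all $W$ of rank at most $jn^\zeta$. Then $2\eta<\Phi_0\le\Phi_1\le\dots\le2r$. So some $j<J$ satisfies
\begin{equation}\label{eq:stable}
  \Phi_{j+1}-\Phi_j\le2r/J<\eta/(2r).
\end{equation}
Fix $(W,\cF')$ attaining $\Phi_j$, and write $V_i=V_i(W,\cF')$.

Each coset in $V_i$ contains the $i$-th entry of at least $|\cF'|/(2|V_i|)$ tuples of $\cF'$. This is clear if $|V_i|=1$. Otherwise, if a coset had fewer, deleting its tuples would multiply $|\cF'|^2$ by more than $1-1/|V_i|$. It would also remove an element of $V_i$, and so would increase $\Phi$.

\paragraph{Finding excess energy.} Tuples of $\cF'$ with the same image in $(\Gamma/W)^r$ have all their entries in one subgroup of rank at most $Jn^\zeta+r$. By evasiveness, there are at most $n^{s\zeta+o(1)}$ of them. Each image is a zero-sum tuple in $V_1\times\dots\times V_r$. By Fourier inversion on $\Gamma/W$ and H\"older's inequality, the number of such tuples is at most
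\[
  \prod_{i=1}^r\|\widehat{1_{V_i}}\|_r\le\prod_{i=1}^r\|\widehat{1_{V_i}}\|_{2r}=\prod_{i=1}^r\En_r(V_i)^{1/(2r)}.
\]
It follows that
\[
  \sum_{i=1}^r\bigl(\lambda_{V_i}(r)-\log|V_i|\bigr)\ge\Phi_j-2s\zeta-o(1)\ge\eta.
\]
So some $i$ satisfies $\En_r(V_i)^{1/r}\ge n^{\eta/r}|V_i|$.

\paragraph{Enlarging the subgroup.} Apply Lemma~\ref{lem:cosets} to $V_i\subseteq\Gamma/W$ with $k=r$. It gives a subgroup $W^+\supseteq W$ of rank at most $(j+1)n^\zeta$ such that at least $n^{\eta/r-\zeta}|V_i|$ ordered pairs from $V_i$ are congruent modulo $W^+$.

Partition $V_i$ into classes modulo $W^+$, and group the classes by size dyadically. For some $w\ge1$, the union $V'$ of the classes with size in $[w,2w)$ satisfies
\[
  w|V'|\ge n^{\eta/r-\zeta-o(1)}|V_i|.
\]
Let $\cF''$ consist of the tuples of $\cF'$ whose $i$-th entry lies in a coset belonging to $V'$. Then
\[
  |\cF''|\ge\frac{|V'|}{2|V_i|}\,|\cF'|,\qquad|V_i(W^+,\cF'')|\le\frac{|V'|}w.
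\]
For every other index $i'$, we have $|V_{i'}(W^+,\cF'')|\le|V_{i'}|$. Consequently, for large $n$,
\[
  \Phi_{j+1}-\Phi_j\ge\log\frac{w|V'|}{4|V_i|}\ge\frac\eta r-\zeta-o(1)>\frac\eta{2r}.
\]
This contradicts \eqref{eq:stable}.
\end{proof}

\section{Conclusion}

We have determined the non-redundancy exponent of punctured linear equations in every arity, over all abelian groups of prime-power order at least $3$. The proofs use only two properties of a non-redundant instance: its clauses become zero-sum tuples, and a subgroup of rank $d$ contains $d^{O(1)}$ of them.

Two questions remain. First, is $\NRD(3\LIN^*_{\F_3},n)=\Theta(n^{3/2})$? Our argument loses a subpolynomial factor when it chooses the scale $t$ and shrinks the hidden block. We do not know whether even a logarithmic factor is necessary.

Second, what is the exponent for $G=\Z/6\Z$? The lower bound of Proposition~\ref{prop:lower} still applies. However, matching vector families over $\Z/6\Z$ can have superpolynomial size~\cite{Gro00}, so the evasiveness argument in Proposition~\ref{prop:reduce} fails. Progress there would seem to need subgroups of nearly logarithmic rank, or a different use of the witnesses.

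\end{document}
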